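# Parameter-Free Triangle Counting Below $m/\sqrt T$

Claude

*Autonomous unpublished manuscript*

## Abstract

Given the edges of a graph in uniformly random order, we wish to estimate its number of triangles $T$, knowing only the number of vertices $n$ and the number of edges $m$. Etgar, Gilbert, Liu and McGregor recently gave a $(1+\varepsilon)$ approximation in $O(\log\log n)$ passes and $\widetilde O((m+T)/\sqrt T)$ expected space. Their algorithm can also stop after $O(p)$ passes, with additive error $\widetilde O(n^{1/2^p})$.

We obtain both guarantees in space $\widetilde O(m/T^{3/4}+m^{3/4}/\sqrt T)$. This is a polynomial improvement even over the algorithms that are told $T$ in advance. We also determine the tradeoff between passes and error. For each fixed $0<a\le 3/4$, with space $\widetilde O(m/T^a)$ on graphs with $T\le m$, additive error $n^{a^p}$ is attainable in $p+6$ passes, and $p$ passes cannot do better by more than a polylogarithmic factor. In particular, a multiplicative approximation in this space takes $\Theta(\log\log n)$ passes.

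## 1 Introduction

Streaming algorithms for triangle counting usually choose their sampling rates from an estimate of the triangle count $T$. The more triangles there are, the less memory is needed. A *parameter-free* algorithm must achieve such savings without being given an estimate.

Etgar, Gilbert, Liu and McGregor [EGLM26a] introduced this problem for random-order streams. In $3p+1$ passes and expected space $\widetilde O(\delta^{-1}\varepsilon^{-3.5}(m+T)/\sqrt T)$, their algorithm returns a value between $T$ and $(1+\varepsilon)T+\widetilde O(n^{1/2^p})$, with probability $1-\delta-1/\mathrm{poly}(n)$. For $T\le m$, this matches the $\widetilde O(m/\sqrt T)$ space used by McGregor and Vorotnikova [MV20] when $T$ is known.

Two questions remain. Is $m/\sqrt T$ the right amount of space? And would a constant number of passes suffice for a multiplicative approximation? We show that the answer to both is no.

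### 1.1 Our Results and Technical Overview

**Theorem 1.1 (Main Result, informal).** *For every $0<a\le 3/4$ and $p\ge0$, there is a parameter-free algorithm that makes $p+6$ passes over a random-order stream and, with probability $1-1/\mathrm{poly}(n)$, outputs $\widehat T$ with*
$$T\le \widehat T\le(1+\varepsilon)T+\varepsilon n^{a^p}.$$
*Its space, both with high probability and in expectation, is*
$$\widetilde O\left(\varepsilon^{-3}\left(\frac m{T^a}+\frac{m^{3/4}}{\sqrt T}\right)\right).$$

With $a=3/4$, we reach the error $n^{1/2^p}$ of [EGLM26a] in $\lceil 2.41p\rceil+6$ passes. The space falls by a factor of $T^{1/4}$ when $T\le m$, and by a factor of $T/m^{3/4}$ when $T\ge m$. With $a=1/2$, we stay within their space bound and use $p+6$ passes.

**Theorem 1.2 (Lower Bound, informal).** *Fix $0<a<1$. Suppose a $p$-pass algorithm succeeds with high probability and uses $\widetilde O(m/T^a)$ space whenever $1\le T\le m$. Then its additive error is at least $n^{a^p}/\mathrm{polylog}(n)-1$. If it has no additive error, then $p\ge(1-o(1))\log_{1/a}\log n$.*

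Thus the pass count in Theorem 1.1 is optimal up to six passes and polylogarithmic factors in the error. We do not prove that the space exponent $3/4$ is optimal.

**Windowed sampling.** Cut the stream into $k$ windows. In each window, sample a fresh $1/h$ fraction of the vertices as *centers*, store their edges, and look for closing edges in the next window. A triangle is found with probability about $1/(hk^2)$, while only about $m/(hk)$ edges are in memory. Taking $k=T^{1/4}$ and $h=T^{1/2}$ suggests space $m/T^{3/4}$.

**Choosing a center.** A center may have too large a degree, or lie in too many triangles, or have an edge that does. The first overflows the memory and the other two inflate the variance. We filter the edges of high-degree centers as they arrive, and show that almost every triangle then has a usable center. That center is identified afterwards, and only for the few triangles that were found.

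**Removing the parameter.** As in [EGLM26a], we lower a guess $U\ge T$ on successive segments of the stream. This is safe while no edge lies in nearly $U$ triangles. Once we cannot exclude such an edge, we spend a full pass looking for edges in more than about $U^a$ triangles. All the segments together cost one further pass.

**Lower bound.** We hide a single edge that creates about $t$ triangles. With much less than $m/t$ memory, an algorithm cannot notice this edge. Until it has ruled the edge out, it may not use much more than $m/t^a$. Its peak memory must therefore stay between these values for nearly a whole pass. The ranges are disjoint for $t\approx n,n^a,n^{a^2},\dots$, so each costs its own pass.

## 2 Preliminaries

### 2.1 Definitions and Problem Statement

The edges of a simple graph $G$ arrive in a uniformly random order, which is the same in every pass. The algorithm knows $n$ and $m$. We write $d(v)$ for the degree of $v$, and $t_v$ and $t_e$ for the numbers of triangles containing a vertex $v$ and an edge $e$. Let $\Delta=\max_e t_e$. Then $\Delta\le\min(n,T)$ and $T\le m^{3/2}$.

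**Definition 2.1 (Mixed approximation [EGLM26a]).** An *$(\alpha,\beta)$ approximation* of $T$ is a number in $[T,\alpha T+\beta]$.

A *scale* is a number $1\le U\le 2m^{3/2}$. Define
$$s(U)=\frac m{U^{3/4}}+\frac{m^{3/4}}{\sqrt U},$$
which is $\Omega(1)$ at every scale. In space bounds, $T$ stands for $\max(T,1)$.

The notation $\widetilde O$ hides powers of $\log n$. "With high probability" (w.h.p.) means with probability $1-n^{-c}$ for any desired constant $c$, and $C$ denotes a constant that is large in terms of $c$. We assume that $n$ is large and $\varepsilon\ge1/\mathrm{poly}(n)$, since otherwise we can afford to store $G$.

Random values attached to vertices come from $O(\log n)$-wise independent hash functions. These satisfy the Chernoff bounds we need [SSS95]. In particular, a sum of such variables in $[0,1]$ with mean $\mu$ is $O(\mu+\log n)$ w.h.p. Random reals are kept to $O(\log n)$ bits, which changes probabilities negligibly. A subroutine that is about to exceed its stated space bound aborts and returns $0$ or NO.

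### 2.2 Related results

In arbitrary order, with $T$ known and a constant number of passes, the space complexity is $\widetilde\Theta(\min(m/\sqrt T,m^{3/2}/T))$ [MVV16, BC17]. For adjacency-list streams, two passes and $\widetilde O(m/T^{2/3})$ space suffice [KMPV19]. In random order, there is a one-pass parameter-free algorithm with space $\widetilde O(m/T^{1/3})$ under the promise $\Delta\le T^{2/3}$ [EGLM26b].

The bound $m/\sqrt T$ is often described as optimal in random order, because of a lower bound in [MV20]. That result, as stated in [EGLM26a, Section 5], concerns one pass and polynomially small failure probability. Our one-pass subroutine has constant failure probability, and our high-probability algorithms use several passes. The lower bound of [EGLM26a] is also for one pass, and it measures space in the worst case over all random choices.

Resampling in each window of a random-order stream was used for heavy hitters by Braverman, Garg and Woodruff [BGW20]; see also [VY25]. Assigning each triangle to a light vertex or edge is a standard way to reduce variance [ELRS17, KMPV19]. Heavy edge oracles based on vertex sampling appear in [MVV16, MV20], and alternating them with searches over segments is the idea of [EGLM26a]. Reductions from set disjointness to triangle detection appear in [BOV13, BC17]. Ours uses the information complexity method of [BJKS04].

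## 3 Warmup

### 3.1 Segmenting a Stream

We view the stream as sorted by independent uniform *times* in $[0,1)$, one per edge. For any partition of $[0,1)$ into intervals, an algorithm can simulate this view by drawing the number of edges in each successive interval from the appropriate conditional binomial distribution.

The edges in an interval of length $\eta$ form a *segment of length $\eta$*. Conditioned on their edge sets, disjoint segments are independent random-order streams. Our subroutines need $m$ only as an upper bound on the number of edges, so they can be run on segments.

The following is a variant of a lemma in [EGLM26a], proved by the method of Janson [Jan04].

**Lemma 3.1 (Concentration).** *Suppose $1\le T\le U$ and $0<\varepsilon\le1$. The number $Z$ of triangles in a segment of length $\eta$ satisfies*
$$\Pr\big[|Z-\eta^3T|>\varepsilon\eta^3U\big]\le2\exp\big(-\varepsilon^2\eta^3U/(9\Delta)\big).$$

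*Proof.* Greedily partition the triangles into $\chi\le3\Delta$ classes of edge-disjoint triangles. The contribution $Z_i$ of each class is binomial. By Hölder's inequality, for every real $x$,
$$\mathbb E\,e^{xZ/\chi}\le\prod_i(\mathbb E\,e^{xZ_i})^{1/\chi}\le\exp\big((e^x-1)\eta^3T/\chi\big).$$
Hence the usual Chernoff bounds apply to $Z/\chi$. ∎

### 3.2 A Heavy Edge Oracle

**Lemma 3.2 (Oracle).** *Let $\theta\ge C\eta^{-2}\ln n$. From a segment of length $\eta$, in space $\widetilde O(1+\eta^{-2}m/\theta)$, one can build an oracle that labels each edge of $G$ heavy or light. W.h.p., all heavy edges have $t_e>\theta/4$ and all light edges have $t_e<\theta$. If $\eta=1$, the labels do not depend on the order of the stream.*

*Proof.* Sample vertices at rate $\rho=C\ln n/(\eta^2\theta)$ and store their edges in the segment. Permanently drop a sampled vertex once it has more than $8m/\theta$ such edges. Call $uv$ heavy if at least $\frac12C\ln n$ surviving vertices $z$ have both $zu$ and $zv$ stored.

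At most $\theta/4$ vertices have degree above $8m/\theta$. If $t_e\ge\theta$, the common neighbors of smaller degree contribute at least $\frac34C\ln n$ in expectation. If $t_e\le\theta/4$, the expected count is at most $\frac14C\ln n$ even without dropping. Chernoff bounds give both guarantees.

The storage is bounded by a sum over sampled vertices with mean at most $2\rho m$ and terms at most $1+8m/\theta$. So the space bound also holds w.h.p. ∎

## 4 Triangle Counting at a Known Scale

This section contains the improvement in space.

**Theorem 4.1.** *There is a constant $c_0>0$ such that the following algorithms exist for every scale $U$ and every $0<\varepsilon\le1$.*

1. *$\mathrm{Test}(U)$ uses one pass and $\widetilde O(s(U))$ space. With probability at least $0.9$, it answers YES if $T\ge U$ and NO if $T\le c_0U$.*
2. *$\mathrm{Count}(U,\varepsilon)$ uses three passes and $\widetilde O(\varepsilon^{-3}s(U))$ space. If $T\le U$ and $\Delta\le\varepsilon^2U$, it returns $T\pm\varepsilon U$ with probability at least $0.9$.*

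### 4.1 Algorithm

Let $K$ be a large absolute constant. For Test, take $\varepsilon=1$. Choose the largest integer $k\ge0$ such that, with $h=\min(k^2,\sqrt m)$,
$$hk^2\le\varepsilon U/K\qquad\text{and}\qquad k\le\sqrt m/(C\ln n).$$
If $h<K^2/\varepsilon$, maximality of $k$ gives $m=\widetilde O(\varepsilon^{-2})$ or $U=O(\varepsilon^{-3})$. In both cases $m=\widetilde O(\varepsilon^{-3}s(U))$, and we store the graph. Otherwise, define
$$D=m/h,\qquad B=U/(hk^2),\qquad \bar d(v)=\max(d(v),D).$$
Then $B\ge K$ and $K\le k\le h\le\min(k^2,D)$. Maximality of $k$ also gives
$$D/k=\max(m/k^3,\sqrt m/k)=\widetilde O(\varepsilon^{-3/4}s(U)).\tag{1}$$

Split $[0,1)$ into equal windows $W_1,\dots,W_k$. Split each window into equal *slots* of length $\lambda\in[C\ln n/D,\,2C\ln n/D]$, which is possible because $D/k\ge C\ln n$.

We use uniform values $r_j(w)\in[0,1]$, with a fresh hash function $r_j$ for each window. We also use independent uniform values $\xi(w,x)\in[0,1]$ for oriented edges, drawn when needed.

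> **WindowSample.** For each $j=2,\dots,k-1$:
>
> 1. *Choose centers.* In the last slot of $W_{j-1}$, count the number $N(w)$ of edges at each vertex with $r_j(w)\le4/k$. Store only nonzero counters. Put $\hat d(w)=\max(D,N(w)/\lambda)$. Such a vertex is *active* if $\hat d(w)\le2m/k$ and $r_j(w)\le2\hat d(w)/m$.
> 2. *Collect edges.* During $W_j$, store each oriented edge $(w,x)$ with $w$ active. *Mark* it if $\xi(w,x)\le2D/\hat d(w)$. Delete an unmarked edge at the end of the next slot, unless that slot contains at least $\lambda D/2$ edges at $x$.
> 3. *Close triangles.* During $W_{j+1}$, consider both orientations $(u,v)$ of each edge. For every $w$ with $(w,u)$ marked and $(w,v)$ stored, toss a coin of bias $1/B$. On heads, report $(w,u,v)$ along with $r_j(w)$ and $\xi(w,u)$.
> 4. At the end of $W_{j+1}$, erase the data for $j$.

At most three values of $j$ are in progress at any time.

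### 4.2 Analysis

A *rooting* of a triangle is an ordering $(w,u,v)$ of its vertices. Its *center* is $w$ and its *spokes* are $wu$ and $wv$. It is *admissible* if $d(w)\le m/k$ and at least one of $d(w)\le D$ and $d(v)>D$ holds.

For $2\le j\le k-1$, the rooting is *aligned at $j$* if its spokes arrive in $W_j$ and $uv$ arrives in $W_{j+1}$. Imagine that all coins are tossed in advance. The rooting is *$\gamma$-selected* if it is aligned at some $j$, its coin in Step 3 is heads, and
$$r_j(w)\le\gamma\,\bar d(w)/m,\qquad \xi(w,u)\le\gamma\,D/\bar d(w).$$
The degree cancels in the product of these thresholds. So every rooting is $1$-selected with the same probability
$$\pi=\frac{k-2}{k^3}\cdot\frac1{hB}=\frac{k-2}{kU}\ge\frac1{2U},$$
and is $4$-selected with probability at most $16/U$.

**Lemma 4.2 (Sampler Guarantees).** *W.h.p., WindowSample reports every admissible $1$-selected rooting, reports only $4$-selected rootings, and uses $\widetilde O(D/k)$ working space.*

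*Proof.* By Chernoff bounds, w.h.p. every vertex $v$ has $\lambda(d(v)\pm\bar d(v)/4)$ edges in every slot. This has three consequences:

- Every estimate satisfies $\bar d(w)/2\le\hat d(w)\le2\bar d(w)$.
- An unmarked edge $(w,x)$ survives if $d(x)>D$.
- An unmarked edge $(w,x)$ is deleted if $d(x)<D/4$.

By the first, every report is $4$-selected. Conversely, let $(w,u,v)$ be admissible and $1$-selected. Since $D\le m/k$, we have $\bar d(w)\le m/k$. Thus $w$ is active and $(w,u)$ is marked. If $d(w)\le D$, then $(w,v)$ is marked too. Otherwise $d(v)>D$, so $(w,v)$ survives. In both cases the rooting is reported.

We now bound the space for a fixed $j$. All bounds below hold w.h.p. A slot contains $\widetilde O(h)$ edges, so Step 1 uses $\widetilde O(h/k)$ counters. Every active vertex belongs to
$$A=\{w: r_j(w)\le4\bar d(w)/m,\ \bar d(w)\le4m/k\},$$
a set determined by $r_j$ alone. The sum $\sum_{w\in A}\min(d(w),D)$ has terms at most $D$ and mean at most $\sum_w4d(w)D/m\le8D$. It is therefore $\widetilde O(D)$. Fix such an $A$.

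An edge $(w,x)$ that is marked or survives has $\xi(w,x)\le4D/\bar d(w)$ or $d(x)\ge D/4$. At most $8h\le8D$ vertices have degree at least $D/4$. So the expected number of edges at $w$ in $W_j$ meeting either condition is at most $12\min(d(w),D)/k$. Summing over $A$ and applying a Chernoff bound gives $\widetilde O(D/k)$ edges.

All other stored edges come from the current or previous slot. For $w\in A$ we have $d(w)\le(4h/k)\min(d(w),D)$, so $A$ has total degree $\widetilde O(Dh/k)$. Each slot thus contains $\widetilde O(h/k)$ edges at $A$. Since $h\le D$, the lemma follows. ∎

**Lemma 4.3 (Variance).** *Let $\mathcal R$ consist of rootings of at most $U$ distinct triangles, one for each, such that*

1. *every oriented edge $(w,x)$ is a spoke of at most $Bk^2$ members centered at $w$;*
2. *every vertex $w$ is the center of at most $200Bk^3\bar d(w)/D$ members;*
3. *every edge lies in at most $\Delta'$ members.*

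*Run $R$ copies of WindowSample with the same times and independent coins. Let $Y$ be the total number of $1$-selected members over all copies, divided by $R\pi$. Then*
$$\mathbb EY=|\mathcal R|,\qquad \operatorname{Var}Y=O\big(U^2/R+Uk^2+U\Delta'/k\big).$$

*Proof.* The mean is immediate. We split the variance by conditioning on the times.

A member is aligned with probability $\phi=(k-2)/k^3$, and $\mathbb E[Y\mid\text{times}]$ is the number of aligned members divided by $\phi$. Edge-disjoint members are aligned independently. Two members sharing an edge are both aligned with probability at most $k^{-4}\le\phi^2+4k^{-5}$, as we see by fixing the window of that edge. Hence
$$\operatorname{Var}\mathbb E[Y\mid\text{times}]\le\phi^{-2}(U\phi+12U\Delta'k^{-5})=O(Uk^2+U\Delta'/k).$$

Given the times, the copies are independent. Within one copy, two members are selected independently unless they have the same center and are aligned at the same $j$. Fix a member with center $w$, and put $\rho=D/\bar d(w)$. We sum, over members centered at $w$, the probability that both are $1$-selected at the same $j$.

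- The member itself contributes $\pi\le1/U$.
- At most $2Bk^2$ others share a spoke with it. Each pair has five edges and contributes at most $k\cdot k^{-5}/(hB^2)$. The total is at most $2/U$.
- At most $200Bk^3/\rho$ others share no spoke with it. Each pair has six edges and two distinct $\xi$ values, and contributes at most $k\cdot k^{-6}\rho/(hB^2)$. The total is at most $200/U$.

Therefore $\mathbb E\operatorname{Var}(Y\mid\text{times})\le203|\mathcal R|/(UR\pi^2)=O(U^2/R)$. ∎

Next we show that a few troublesome edges and vertices can be avoided. Let $F$ be a set of edges, and let $X$ be a set of vertices containing all those of degree above $m/k$. A rooting is *good* if it is admissible, its center is outside $X$, and its spokes are outside $F$.

**Lemma 4.4 (Choosing a Center).** *At most $|F|^2+(|F|+|X|^2)(|X|+2h)$ triangles have no good rooting. If $|F|\le60h$ and $|X|\le5k$, this is $O(hk^2)=O(\varepsilon U/K)$.*

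*Proof.* Let $H=\{v:d(v)>D\}$, so $|H|\le2h$. At most $|F|^2$ triangles have two or more edges in $F$.

A triangle with exactly one edge in $F$ has a good rooting at the opposite vertex, unless that vertex is in $X\cup H$. There are at most $|F||X\cup H|$ exceptions.

Now consider a triangle with no edge in $F$. Any vertex outside $X\cup H$ can serve as its center. If there is none, but two of its vertices $w,v$ are outside $X$, then $v\in H$ and the rooting $(w,u,v)$ is good. The remaining triangles have two vertices in $X$ and the third in $X\cup H$. There are at most $|X|^2|X\cup H|$ of them.

The last assertion follows from $k\le h\le k^2$. ∎

The implied constants in Lemmas 4.3 and 4.4 do not depend on $K$.

*Proof of Theorem 4.1(1).* Test runs $R=K$ copies of WindowSample and answers YES if anything is reported. The expected number of $4$-selected rootings is at most $96KT/U$. This proves the NO case for small $c_0$.

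Suppose $T\ge U$, and fix $\lfloor U\rfloor$ triangles. Let $F$ contain the edges in more than $Bk^2$ of them. Let $X$ contain the vertices that are in more than $Bk^3$ of them or have degree above $m/k$. Then $|F|\le3h$ and $|X|\le2k+3h/k\le5k$.

By Lemma 4.4, at least $U/2$ of the fixed triangles have a good rooting. Choose one for each. Lemma 4.3 applies with $\Delta'=U$ and gives $\operatorname{Var}Y=O(U^2/K)$. By Chebyshev's inequality, $Y>0$ with probability at least $0.95$. By Lemma 4.2, something is then reported. ∎

To count, we must evaluate $F$ and $X$ on the reported triangles.

*Proof of Theorem 4.1(2).* Put $q(w)=D/(k\bar d(w))$. Count works as follows.

- *Pass 1.* Run $R=\lceil K/\varepsilon^2\rceil$ copies of WindowSample and store their reports. Abort if there are more than $10^4R$.
- *Pass 2.* For each vertex $w$ of a reported triangle, compute $d(w)$ and draw $\lceil C\ln n\rceil$ independent samples of its neighbors, each at rate $q(w)$. To draw a sample, give each neighbor a fresh uniform value and keep those below $D/(k\max(D,d'))$, where $d'$ is the degree seen so far.
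- *Pass 3.* Count the edges inside each sample, and let $\hat t_w$ be the median count divided by $q(w)^2$. For each edge $wx$ of a reported triangle, count the neighbors of $x$ in each sample of $w$, and let $\hat t_{w,x}$ be the median count divided by $q(w)$.

By Markov's inequality, Pass 1 aborts with probability at most $0.01$. Each sample has size $\widetilde O(D/k)$ throughout, w.h.p. The space is $\widetilde O(RD/k)$, which is within the claimed bound by (1).

For the analysis, imagine that the samples are drawn for all vertices. They are independent of the times and of the coins in Pass 1. Define
$$X=\{w:d(w)>m/k\ \text{ or }\ \hat t_w\ge100Bk^2/q(w)\}.$$
Let $F$ contain each edge $wx$ having an endpoint $w$ with $d(w)\le m/k$ and $\hat t_{w,x}\ge Bk^2/2$. Let $\mathcal R$ contain the lexicographically first good rooting of each triangle that has one. The algorithm can tell whether a report is $1$-selected and belongs to $\mathcal R$. By Lemma 4.2 it can therefore compute the quantity $Y$ of Lemma 4.3, and it outputs $Y$.

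*Few triangles are lost.* By Markov's inequality and the use of medians, w.h.p. all estimates satisfy $\hat t_w\le10t_w$ and $\hat t_{w,x}\le10t_{wx}$. Since $T\le U=Bhk^2$, we get $|F|\le60h$ and $|X|\le3k$. Lemma 4.4 gives $|\mathcal R|=T-O(\varepsilon U/K)$.

*Condition 1 of Lemma 4.3.* Let $d(w)\le m/k$, so that $q=q(w)\ge1/h\ge1/k^2$. If $t_{wx}>Bk^2$, each count for $wx$ is binomial with mean at least $B\ge K$. Hence $wx\in F$ w.h.p. Every spoke of a good rooting therefore lies in at most $Bk^2$ triangles.

*Condition 2.* Let $M$ count the triangles at $w$ whose two edges at $w$ each lie in at most $Bk^2$ triangles. Their opposite edges form a graph with $M$ edges and maximum degree at most $Bk^2$. The number of these edges inside one sample has mean $Mq^2$ and variance at most $Mq^2+2MBk^2q^3$. If $M>200Bk^2/q$, the variance divided by the squared mean is at most
$$\frac1{200Bk^2q}+\frac1{100}\le0.02.$$
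Each count is then at least half this mean with probability at least $0.9$, so $w\in X$ w.h.p. Thus each center has at most $200Bk^2/q=200Bk^3\bar d(w)/D$ members.

Fix samples with these properties. Lemma 4.3, with $\Delta'=\varepsilon^2U$, gives $\operatorname{Var}Y=O(\varepsilon^2U^2/K)$. Here we use $k\ge K$ and $k^2\le\varepsilon U/(Kh)\le\varepsilon^2U/K$. Chebyshev's inequality completes the proof. ∎

### 4.3 A five-pass algorithm

We now remove the assumption on $\Delta$ and amplify the success probability. Repetitions on the whole stream would share its order, so we repeat on disjoint segments.

**Theorem 4.5.** *Given a scale $U\ge T$, there is an algorithm $\mathrm{Estimate}(U,\varepsilon)$ that returns $T\pm\varepsilon U$ w.h.p., using five passes and $\widetilde O(\varepsilon^{-3}s(U))$ space. It returns $0$ if $T=0$.*

*Proof.* Let $L=\lceil C\ln n\rceil$, $\eta=1/L$ and $\theta=\varepsilon^2\eta^3U/(C\ln n)$. If $\theta<C\ln n$, then $U=\widetilde O(\varepsilon^{-2})$ and we store the graph.

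Otherwise, use the whole first pass to build the oracle of Lemma 3.2 with threshold $\theta$. In the second pass, store the set $F_0$ of heavy edges. This set is independent of the order, and w.h.p. $|F_0|\le12U/\theta=\widetilde O(\varepsilon^{-2})$. The last three passes perform two tasks in parallel.

*Triangles avoiding $F_0$.* Let $T'$ be their number. Split the stream of $G-F_0$ into $L$ segments of length $\eta$. By Lemma 3.1, w.h.p. each has $\eta^3(T'\pm\varepsilon U)$ triangles. Each then satisfies the hypotheses of $\mathrm{Count}(2\eta^3U,\varepsilon)$, which we run on it. Given the edge sets of the segments, these runs are independent. Their median, divided by $\eta^3$, is $T'\pm3\varepsilon U$ w.h.p.

*Triangles meeting $F_0$.* Assume $F_0\ne\emptyset$. Charge each such triangle to the vertex opposite its lexicographically first edge in $F_0$. The charge of a vertex is at most $|F_0|$, and can be computed from $F_0$ and its incident edges.

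Sample vertices at rate $\rho=\min(1,20|F_0|/(\varepsilon^2U))$, store their edges, and divide their total charge by $\rho$. This estimate is unbiased and has variance at most $\varepsilon^2U^2/20$. Abandon the trial if it stores more than $40\rho m$ edges. A trial finishes with error at most $\varepsilon U$ with probability at least $0.9$. We take the median of $L$ trials.

The sum of the two estimates is $T\pm4\varepsilon U$. Apart from Count, the space is $\widetilde O(\varepsilon^{-2}+m\min(1,\varepsilon^{-4}/U))$. This is within the bound because $\min(1,x)\le x^{3/4}$. Finally, replace $\varepsilon$ by $\varepsilon/4$. ∎

## 5 A $(p+6)$-Pass Algorithm

**Theorem 5.1 (Mixed Approximation).** *Let $0<a\le3/4$ and $0<\varepsilon\le1/2$, and let $p\ge0$ be an integer. There is an algorithm that is given no information about $T$, makes at most $p+6$ passes over a random-order stream, and w.h.p. outputs $\widehat T$ with*
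$$|\widehat T-T|\le\varepsilon\max(T,n^{a^p}).$$
*It uses $\widetilde O(\varepsilon^{-3}(m/T^a+m^{3/4}/\sqrt T))$ space, both w.h.p. and in expectation.*

**Remark 5.2.** The value $(\widehat T+\varepsilon n^{a^p})/(1-\varepsilon)$ is a $(1+4\varepsilon,4\varepsilon n^{a^p})$ approximation. Rescaling $\varepsilon$ gives Theorem 1.1.

We may assume $p\le\lceil\log n\rceil$, since by then $n^{a^p}\le2$ and it suffices to halve $\varepsilon$. Put
$$J=\lceil\log_2m^{3/2}\rceil,\qquad L=\lceil C\ln n\rceil,\qquad \eta=\frac1{(J+p+1)L},\qquad \Lambda=C\eta^{-3}\ln n.$$
Both $1/\eta$ and $\Lambda$ are polylogarithmic. Divide the stream into $J+p+1$ *blocks*, each consisting of $L$ segments of length $\eta$.

> **ParameterFree.** Start with $U=2^J$ and $\widehat\Delta=n$. Repeat the first applicable step until the search ends.
>
> 1. *Halve.* If $\widehat\Delta\le U/(2\Lambda)$, run $\mathrm{Test}(\eta^3U/4)$ on each segment of the next block. If most answers are YES, end the search. Otherwise set $U\leftarrow U/2$.
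> 2. *Stop.* If $p$ scans have been made, end the search.
> 3. *Scan.* Put $\theta_0=(U/(16\Lambda))^a$.
>    - If $\theta_0<\Lambda$, store the next $m$ edges, wrapping into the next pass. Output the exact count and halt.
>    - Otherwise, use one segment of the next block to build oracles for the thresholds $\theta_0,2\theta_0,4\theta_0,\dots$, ending with the first that is at least $4n$. After the block, read the next $m$ edges, wrapping into the next pass. Set $\widehat\Delta$ to the least threshold whose oracle calls no edge heavy, or to $n$ if there is none.
>
> When the search ends, output $\mathrm{Estimate}(U,\varepsilon/(16\Lambda))$.

Reading $m$ edges returns the algorithm to the same position in the stream. The blocks take at most one pass in total, the scans add at most $p$, and Estimate adds five.

### 5.1 Correctness

There are polylogarithmically many choices of block, scale and threshold. By a union bound, we may assume that every high-probability guarantee holds for every choice satisfying its hypotheses. This includes Estimate at each scale $U\ge T$ that is a power of two. In particular, it does not matter that the algorithm makes its choices after looking at the stream.

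Write $M_i=\max(T,n^{a^i})$.

**Lemma 5.3 (Invariants).** *At every point of the search, if $i$ scans have been completed, then*
$$U\ge\max(T,1)\qquad\text{and}\qquad\Delta\le\widehat\Delta\le8M_i.$$
*When the search ends, $U\le16\Lambda M_p$.*

*Proof.* The invariants hold initially. A halving step has $U\ge2\Lambda$ and $\Delta\le U/(2\Lambda)$. If $T>U/2$, Lemma 3.1 shows that every segment has at least $\eta^3U/4$ triangles. The $L$ tests are independent given the edge sets of the segments, so w.h.p. most answer YES. Hence $U$ is halved only when $T\le U/2$.

At the start of scan $i+1$, we have $U<2\Lambda\widehat\Delta\le16\Lambda M_i$. So $\theta_0\le M_i^a\le M_{i+1}$. By Lemma 3.2, the new $\widehat\Delta$ exceeds $\Delta$. Either it equals $\theta_0$, or some edge is heavy at threshold $\widehat\Delta/2$. In the latter case $\widehat\Delta<8\Delta\le8T$. Thus $\widehat\Delta\le8M_{i+1}$.

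If the search ends in Step 2, then $U<2\Lambda\widehat\Delta\le16\Lambda M_p$. It remains to consider Step 1. If $T\le U/\Lambda$, every segment has at most $U/\Lambda\le c_0\eta^3U/4$ triangles, so w.h.p. most tests answer NO. Ending in Step 1 therefore implies $U<\Lambda T$. ∎

By Theorem 4.5, the error of the output is at most $\varepsilon U/(16\Lambda)\le\varepsilon M_p$, as required.

### 5.2 Space complexity

At scale $U$, a halving step uses $\widetilde O(s(U))$ space. A scan uses $\widetilde O(1+m/\theta_0)=\widetilde O(1+m/U^a)$ space, including when $\theta_0<\Lambda$ and it stores the graph. Estimate uses $\widetilde O(\varepsilon^{-3}s(U))$ space.

These bounds decrease with $U$, and $U\ge\max(T,1)$ by Lemma 5.3. Since $a\le3/4$, the claimed bound holds w.h.p. On the failure event, whose probability we may take to be at most $n^{-3}$, the space is still $\widetilde O(\varepsilon^{-3}m)$. So the bound also holds in expectation. This proves Theorem 5.1. ∎

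### 5.3 A multiplicative approximation algorithm

**Corollary 5.4.** *Within the space of Theorem 5.1, a $(1+\varepsilon,0)$ approximation can be computed w.h.p. in $\lceil\log_{1/a}\log_2n\rceil+6$ passes.*

*Proof.* Take $p=\lceil\log_{1/a}\log_2n\rceil$, so that $n^{a^p}\le2$. The error is at most $2\varepsilon T$ when $T\ge1$, and the output is $0$ when $T=0$. Rescale $\varepsilon$ and the output. ∎

## 6 Lower Bound on the Number of Passes

**Theorem 6.1 (Pass Lower Bound).** *Fix $0<a<1$. Let $\Gamma\ge1$ and $Q=(8\Gamma\log^{10}n)^{2/(1-a)}$. Suppose that, on every $n$-vertex graph, a $p$-pass random-order algorithm satisfies both of the following with probability at least $1-\delta$:*

- *it outputs an $(\alpha,\beta)$ approximation of $T$;*
- *if $1\le T\le m$, it uses at most $\Gamma m/T^a$ bits.*

*Then every integer $\ell\ge1$ with $n^{a^{\ell-1}}\ge(\beta+1)Q$ satisfies $p\ge(1-2\delta)\ell-o(1)$.*

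We need a distributional form of the set disjointness bound, which follows from the argument of [BJKS04].

**Lemma 6.2 (Disjointness).** *Alice holds bits $A_1,\dots,A_M$ and Bob holds bits $B_1,\dots,B_M$. The pairs $(A_g,B_g)$ are independent and equal $(0,0),(1,0),(0,1)$ with probabilities $\frac14,\frac14,\frac12$. Let a randomized $b$-bit protocol accept with probability $f$, and with probability $f_g$ when pair $g$ is replaced by $(1,1)$. Then $\sum_g|f_g-f|=O(\sqrt{Mb})$.*

*Proof.* By averaging, we may fix the public coins. Generate pair $g$ by choosing an owner $O_g$, who is Alice with probability $1/3$ and Bob otherwise. The owner's bit is $1$ with probability $3/4$, and the other bit is $0$. By independence, the transcript $\Pi$ satisfies
$$\sum_g I(A_g,B_g;\Pi\mid O)\le I(A,B;\Pi\mid O)\le b.$$

Fix $g$ and the owners of all other pairs. Let $\iota$ be the resulting value of $I(A_g,B_g;\Pi\mid O_g)$, and let $\Pi_{xy}$ be the law of the transcript when pair $g$ is $(x,y)$. Relative entropy dominates squared Hellinger distance. With the triangle inequality, this gives
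$$\mathrm{Hel}(\Pi_{00},\Pi_{10})+\mathrm{Hel}(\Pi_{00},\Pi_{01})=O(\sqrt\iota).$$

The players can sample the other pairs privately. So the cut-and-paste identity for private-coin protocols [BJKS04] applies: $\mathrm{Hel}(\Pi_{00},\Pi_{11})=\mathrm{Hel}(\Pi_{01},\Pi_{10})$. All four laws are therefore within total variation distance $O(\sqrt\iota)$ of each other. Average over the owners and sum over $g$ using Cauchy–Schwarz. ∎

*Proof of Theorem 6.1.* The hypothesis forces $\ell=O(\log\log n)$, and we may assume $p\le\ell\le\log n$.

**The graph.** Let $\nu$ be the largest power of two that is at most $n/(3\ell)$. Set $t_0=\nu$, and let $t_{i+1}$ be the largest power of two that is at most $t_i^a/(4\Gamma\log^{10}n)$. By induction, for $0\le i<\ell$,
$$t_i\ge n^{a^i}/\sqrt Q\ge(\beta+1)\sqrt Q.$$

The *null graph* consists of $\ell$ independent, vertex-disjoint levels, padded with isolated vertices. Level $i$ has an independent set $P$ of $\nu$ vertices. It also has $\nu/t_i$ disjoint complete bipartite graphs, the $j$th having sides $Z_{j,0}$ and $Z_{j,1}$ of size $t_i$.

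Each pair $g=(u,j)$ with $u\in P$ is a *gadget*. Its $2t_i$ *potential edges* join $u$ to $Z_{j,0}\cup Z_{j,1}$. The gadget draws a uniform bit $x_g$ and includes each edge from $u$ to $Z_{j,x_g}$ independently with probability $1/2$. The null graph is triangle-free.

Give independent uniform times to all fixed and potential edges, so that the stream is in random order.

**The memory ranges.** Lay the passes end to end on $[0,p]$. Let $S(y)$ be the largest state size reached by time $y$. Define
$$b_i=\frac{n^2}{t_i\log^{10}n},\qquad c_i=\frac{4\Gamma n^2}{t_i^a},\qquad I_i=\{y:b_i<S(y)\le c_i\}.$$
Since $S$ is nondecreasing and $c_i\le b_{i+1}$, the $I_i$ are disjoint intervals. Put $\kappa=1/\lceil\log^2n\rceil$. We will show that, on the null graph,
$$\mathbb E|I_i|\ge1-2\delta-O(\kappa).\tag{2}$$
Summing over $i$ then proves the theorem.

Fix $i$ and write $t=t_i$. Split $[0,1)$ into windows of length $\kappa/t$. A window $W$ has one copy in each pass. Say that a run *accepts* with respect to $W$ if both of the following hold:

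- no endpoint of a copy of $W$ lies in $I_i$;
- either $S(p)>c_i$ or the output is at most $\beta$.

**The null experiment.** Use the null graph and an independent uniform window $W$. The interval $I_i$ meets the closures of at most $|I_i|t/\kappa+2$ copies of windows. The output is at most $\beta$ with probability at least $1-\delta$. Hence
$$\Pr_{\rm null}[\text{accept}]\ge1-\delta-\mathbb E|I_i|-2\kappa.\tag{3}$$

**The planted experiment.** Choose a uniform potential edge $e$ of level $i$, say from $u$ to $Z_{j,z}$. Generate the graph conditioned on $x_{(u,j)}=1-z$, and add $e$. Let $W$ be the window containing the time of $e$.

Now $T$ is distributed as $\mathrm{Bin}(t,1/2)$. Except with probability $e^{-t/8}$, we have $\beta<t/4\le T\le t\le m$. A successful run then outputs more than $\beta$ and uses at most $c_i$ bits. Given the graph, the order is still uniform. Therefore
$$\Pr_{\rm planted}[\text{accept}]\le\delta+O(\kappa).\tag{4}$$

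**Comparing the experiments.** Fix the times and $W$. Call a gadget of level $i$ *simple* if exactly one of its potential edges has its time in $W$. Let $M$ be the number of simple gadgets. Make the algorithm's coins and everything outside the simple gadgets public.

For a simple gadget $g=(u,j)$, consider its potential edge in $W$. Alice's bit $A_g$ indicates that this edge is present. Bob's bit $B_g$ indicates that it goes to $Z_{j,1-x_g}$. These bits have the distribution of Lemma 6.2, and planting the edge replaces the pair by $(1,1)$.

Alice knows the stream inside $W$. Bob's bits determine the $x_g$, so he can generate the stream outside $W$ with private coins. They first exchange edge counts to learn $m$, and then simulate the algorithm. At each endpoint of a copy of $W$, the current player does one of three things:

- if $S>c_i$, stop and accept;
- if $b_i<S\le c_i$, stop and reject;
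- if $S\le b_i$, send the state to the other player.

If the simulation finishes, Bob announces whether the run accepts. Because $S$ is nondecreasing, this protocol decides acceptance exactly. It uses $O(pb_i)$ bits.

For the fixed times and window, let $f$ be the null acceptance probability, and let $f_e$ be the acceptance probability when $e$ is planted. Lemma 6.2 gives
$$\sum_{e\text{ in }W}f_e\ge Mf-O(\sqrt{Mpb_i}),$$
where the sum is over the potential edges of level $i$ with times in $W$.

Now let the times and $W$ be independent and uniform. The number of potential edges of level $i$ in $W$ is binomial with mean $\mu=2\kappa\nu^2/t$. In expectation, at most $2\kappa\mu$ of them share their gadget with another. Thus $\mathbb EM\le\mu$ and
$$\mathbb E|M/\mu-1|\le\mu^{-1/2}+2\kappa=O(\kappa).$$
Our parameters also give $pb_i/\mu=O(\kappa^2)$. There are $2\nu^2$ potential edges and $t/\kappa$ windows, so
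$$\Pr_{\rm planted}[\text{accept}]=\mathbb E\Big[\frac1\mu\sum_{e\text{ in }W}f_e\Big]\ge\Pr_{\rm null}[\text{accept}]-O(\kappa).$$
Together with (3) and (4), this proves (2). ∎

**Corollary 6.3.** *Suppose $\Gamma=\mathrm{polylog}(n)$ in Theorem 6.1.*

1. *If $\delta\le1/(4p+4)$, then $\beta\ge n^{a^p}/\mathrm{polylog}(n)-1$.*
2. *If $\beta\le\mathrm{polylog}(n)$, then $p\ge(1-2\delta-o(1))\log_{1/a}\log n$.*

*Both conclusions also hold if the space bound is assumed only in expectation.*

*Proof.* If $n^{a^p}\ge(\beta+1)Q$ and $\delta\le1/(4p+4)$, then taking $\ell=p+1$ gives $p\ge p+\frac12-o(1)$. This contradiction proves the first claim. For the second, take $\ell=\log_{1/a}\log n-O(\log\log\log n)$.

Given a bound in expectation, Markov's inequality lets us apply the theorem with $\Gamma\log^2n$ in place of $\Gamma$ and $\delta+1/\log^2n$ in place of $\delta$. Neither conclusion changes. ∎

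The graphs above have $T\le m$, where the space in Theorem 5.1 is $\widetilde O(m/T^a)$ for constant $\varepsilon$. So, for high-probability algorithms, the pass count of Corollary 5.4 is optimal including its leading constant. The lower bound holds for every $a<1$, whereas our algorithm requires $a\le3/4$. Whether a larger exponent is attainable remains open, even when $T$ is known.
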